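\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\ep}{\epsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\br}{\bar\rho}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\de}{\partial_\ep}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\HS}{\mathrm{HS}}

\title{The sharp scaling threshold for well-posedness of the
regularised inertial Dean--Kawasaki model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

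\begin{abstract}
The regularised inertial Dean--Kawasaki model is a stochastic damped wave
equation for $N$ weakly interacting particles of width $\ep$ on the
$d$-dimensional torus. It is known to have a positive solution with high
probability when $N\ep^\theta=1$ and $\theta>2d$. The exact threshold is
determined here in every dimension. There is a constant $\Lambda_*$ such that
the probability that the solution exists and stays above a given positive
level tends to one if $N\ep^d/\log(1/\ep)$ is asymptotically larger than
$\Lambda_*$, and to zero if it is asymptotically smaller. In particular, the
admissible exponents are precisely $\theta>d$. The constant is explicit for
$d>1$ and is given by a scalar control problem for $d=1$. No additional
regularity of the data or of the potential is needed. The proof uses Sobolev
norms adapted to the particle width, geometric optics, averages over light
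cones, and a convexity argument.
\end{abstract}

\section{Introduction}

The Dean--Kawasaki equation \cite{Dean,Kawasaki} is a basic model of
fluctuating hydrodynamics. It has no solutions other than the empirical
measures of the particles it describes \cite{KLR}, so a theory of
function-valued solutions requires some regularisation. For particles with
inertia, Cornalba, Shardlow and Zimmer \cite{CSZ19,CSZ20,CSZ21} regularised by
giving each of the $N$ particles a width $\ep$. They obtained the Regularised
Inertial Dean--Kawasaki (RIDK) model, a damped wave equation whose noise is
proportional to the square root of the density. Wave equations have no maximum
principle, and so the first question about RIDK is how large $N$ must be, in
terms of $\ep$, for a positive solution to exist.

Under the scaling $N\ep^\theta=1$, existence and uniqueness with high
probability were proved for $d=1$ and $\theta>7$ in \cite{CSZ19,CSZ20}, and
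for all $d$ and $\theta>2d$ in \cite[Theorem 1.1]{CSZ21}. The latter condition
is also the one in \cite[Proposition 2.1]{CS23}, and we know of no later
improvement. It asks that the number $N\ep^d$ of particles overlapping at a
point be much larger than $\ep^{-d}$. We show that a constant multiple of
$\log(1/\ep)$ is enough, we identify the best constant, and we show that the
conclusion fails for every scaling below it.

\subsection{Setting and main result}

Let $\T^d=(\R/2\pi\Z)^d$ carry Lebesgue measure, and let $\gamma,\sigma>0$.
The RIDK model for the density $\rho$ and the momentum density $\bj$ is
\begin{equation}\label{ridk}
\left\{\begin{aligned}
\dd\rho&=-\nabla\cdot\bj\,\dd t,\\
\dd\bj&=\Big(-\gamma\bj-\frac{\sigma^2}{2\gamma}\nabla\rho
-\rho\,(\nabla U*\rho)\Big)\dd t+\sigma N^{-1/2}\sqrt\rho\;Q\,\dd W .
\end{aligned}\right.
\end{equation}
Here $W$ is a cylindrical Wiener process on $L^2(\T^d;\R^d)$, and $Q$ is the
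non-negative square root of convolution with the von Mises probability density
\[
w(x)\propto\exp\Big(-\ep^{-2}\sum_{i=1}^d\sin^2(x_i/2)\Big).
\]
In the notation of \cite{CSZ21}, $w=w_{\sqrt2\ep}$ and $Q=P_{\sqrt2\ep}^{1/2}$.

Let $s>d/2$, $U\in C^1(\T^d)$ and $\mathcal W^s=H^s\times[H^s]^d$. Fix a
deterministic initial datum in $\mathcal W^s$ with positive density. Smooth
functions act on $H^s$ as locally Lipschitz maps \cite[Chapter 5]{RS}. Hence
the nonlinear terms of \eqref{ridk} are Lipschitz on each set
$\{\|(\rho,\bj)\|_{\mathcal W^s}\le k,\ \min\rho\ge1/k\}$. By the usual
truncation argument \cite[Chapter 7]{DPZ}, there is a unique maximal mild
solution with continuous paths in $\mathcal W^s$ and positive density. Its
lifetime $\zeta$ is the limit of the exit times from these sets.

Let $(\br,\bar\bj)$ solve the noise-free equation with the same datum. As in
\cite{CSZ21}, we take $\delta>0$ and $T>0$ such that
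\begin{equation}\label{ass}
(\br,\bar\bj)\in C([0,T];\mathcal W^s),\qquad
\br>\delta\quad\text{on }\T^d\times[0,T].
\end{equation}
High-probability well-posedness is the statement that
$\Prob(\mathcal E)\to1$, where
\[
\mathcal E:=\{\zeta>T\text{ and }\rho\ge\delta\text{ on }\T^d\times[0,T]\}.
\]

The threshold is expressed through the depth $D(x,t;\nu)$ of the deepest
fluctuations near $(x,t)$ when $\log(1/\ep)/(N\ep^d)\to\nu$. Put
\[
c:=\sigma/\sqrt{2\gamma},\qquad K:=\nabla U/c,\qquad F:=K*\br .
\]
Given $(x,t)$ and $\omega\in\Sp$, let $x^\omega_r:=x-c(t-r)\omega$ be the ray
that reaches $x$ at time $t$ with direction $\omega$. With $\dd\omega$ the
uniform probability measure on $\Sp$, define
\begin{align}
a(x,t,r,\omega)&:=\exp\Big(-\frac12\int_r^t
\big(\gamma+\omega\cdot F(x^\omega_{r'},r')\big)\dd r'\Big),\nonumber\\
v(x,t)&:=\frac{\gamma}{(4\pi)^{d/2}}\int_0^t\!\int_{\Sp}
a(x,t,r,\omega)^2\,\br(x_r^\omega,r)\,\dd\omega\,\dd r.\label{v}
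\end{align}
For $d>1$ we set $D(x,t;\nu):=\sqrt{2(d+1)\nu\,v(x,t)}$.

Fix a smooth function $h\colon\R\to(0,\infty)$ that is constant on
$(-\infty,0]$ and equals the square root on $[\delta/2,\infty)$. For $d=1$ we
set $D:=D_{+1}+D_{-1}$. Here $D_\omega(x,t;\nu)$ is the supremum of
$-\mathsf y(t)$ over the solutions of
\begin{equation}\label{control}
\dot{\mathsf y}=-\tfrac12\big(\gamma+\omega F(x_r^\omega,r)\big)\mathsf y
+\varsigma\,h\big(\br(x_r^\omega,r)+\mathsf y\big)\phi(r),\qquad
\mathsf y(0)=0,\qquad \varsigma^2:=\frac{\gamma}{4\sqrt\pi},
\end{equation}
with $\|\phi\|^2_{L^2(0,T)}\le2\nu$. In every dimension, let
\[
\Theta(\nu):=\min_{\T^d\times[0,T]}\big(\br-D(\cdot,\cdot\,;\nu)\big).
\]

\begin{theorem}[Sharp threshold for RIDK on $\T^d$]\label{main}
Let $d\ge1$, $s>d/2$ and $U\in C^1$, and assume \eqref{ass}. There is a unique
$\Lambda_*\in(0,\infty)$ with $\Theta(1/\Lambda_*)=\delta$. For $d>1$ it is
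\begin{equation}\label{Lambda}
\Lambda_*=2(d+1)\max_{\T^d\times[0,T]}\frac{v}{(\br-\delta)^2}.
\end{equation}
The following holds along any sequence with $N\to\infty$ and $\ep\to0$.
\begin{enumerate}
\item[(i)] If $\liminf N\ep^d/\log(1/\ep)>\Lambda_*$, then
$\Prob(\mathcal E)\to1$. Moreover, the random variables
\[
\Big(\frac{N\ep^d}{\log(1/\ep)}\Big)^{1/2}
\max_{\T^d\times[0,T]}|\rho-\br|\;\mathbf 1_{\mathcal E}
\]
are tight. For $d>1$ they converge in probability to $\sqrt{2(d+1)\max v}$.
\item[(ii)] If $\limsup N\ep^d/\log(1/\ep)<\Lambda_*$, then
$\Prob(\mathcal E)\to0$.
\end{enumerate}
In particular, under $N\ep^\theta=1$ we have $\Prob(\mathcal E)\to1$ for
$\theta>d$, and $\Prob(\mathcal E)\to0$ for $0<\theta\le d$.
\end{theorem}

We keep from \cite{CSZ21} the plan of comparing $\rho$ with $\br$ up to a
stopping time. There, the uniform norm is controlled through the embedding
$H^s\subset C^0$. This loses a factor $\ep^{-d/2}$ on a random field that is
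spread over the whole torus, and the loss is the origin of the exponent $2d$.
For $d>1$ one cannot simply work in $C^0$, because the wave group is unbounded
on that space and estimates at a point lose derivatives.

Our proof has three parts. First, we isolate the fluctuations at scale $\ep$
in a smooth auxiliary process $Z$ (Section~\ref{s:aux}). The remainder is so
small that the Sobolev embedding can be afforded (Lemma~\ref{l:compare}).
Second, we find the extremes of $Z$ (Lemma~\ref{l:Z}). For $d>1$, the variance
at a point is controlled by an average over the backward light cone. Two such
averages in succession improve integrability, which compensates for the lost
derivatives. It follows that the density of $Z$ is uniformly close to a
Gaussian field, even when its extremes are of order one. For $d=1$ there is no
dispersion, and the extremes are large deviations of diffusions along
characteristics. Third, far below the threshold no expansion is available, and
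we use convexity and conservation of mass instead (Lemma~\ref{l:fail}).

\begin{rem}
For constant initial density $\rho_0$, zero initial momentum and $d>1$,
\[
\Lambda_*=\frac{2(d+1)\,\rho_0\,(1-e^{-\gamma T})}
{(4\pi)^{d/2}(\rho_0-\delta)^2}.
\]
For $d=1$, the constant $\Lambda_*$ does not depend on $h$, since $\mathcal E$
does not.
\end{rem}

\begin{rem}
The exponent $2d$ is described as optimal in \cite[Remark 1.2]{CSZ21}, in the
sense of uniform bounds on the $H^s$-norm. Theorem~\ref{main} is consistent
with this, as it neither uses nor gives such bounds.
\end{rem}

\subsection{Comparison with other Dean--Kawasaki models and open problems}

Fehrman and Gess \cite{FG} proved well-posedness of the over-damped equation
with correlated noise. Hao, Wu and Zimmer \cite{HWZ} studied a kinetic version
in position and velocity. Both equations contain a diffusion, and these
results do not cover \eqref{ridk}. Gess, Wu and Zhang \cite{GWZ} obtained
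small-noise expansions for heat equations with vanishing correlation length.

High-density conditions with logarithmic corrections are known to control the
negative part for several other approximations. These include the
finite-difference schemes of \cite{CF,CWZ} and the spectral regularisation of
Damnjanovi\'c, Djurdjevac and Perkowski \cite{DDP}, whose estimates involve
the same ratio $N\ep^d/\log(1/\ep)$ as ours. In those models the fluctuations
have finitely many modes and the linear flow obeys a maximum principle. RIDK
has neither property. The rate in Theorem~\ref{main}(i) is also the classical
uniform rate for kernel density estimators \cite{GG}, that is, for the smoothed
empirical density of independent particles.

We do not treat the borderline case $N\ep^d/\log(1/\ep)\to\Lambda_*$. The
level $\delta$ is arbitrary but positive, and we say nothing about continuing
the solution beyond $\zeta$.

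\subsection{Basic notation}

Throughout,
\[
L:=\log(1/\ep),\qquad\kappa:=(N\ep^d)^{-1},\qquad\mu:=\sqrt{\kappa L},
\]
and $\ep$ is small. Constants in $\lesssim$ and $O(\cdot)$ are independent of
$N$ and $\ep$. We write $O_\Prob$ and $o_\Prob$ for orders in probability.
``With high probability'' means with probability tending to one. Set
$\ip\xi=(1+|\xi|^2)^{1/2}$, $\de^\alpha=\ep^{|\alpha|}\partial^\alpha$,
$J=(1-\ep^2\Delta)^{1/2}$, and
\begin{gather*}
e_j(f):=\sum_{|\alpha|\le j}|\de^\alpha f|^2,\qquad
\|f\|_{C^j_\ep}:=\|e_j(f)\|^{1/2}_{L^\infty},\\
\|f\|_{H^r_\ep}:=\|J^rf\|_{L^2},\qquad
\tn f:=\ep^{-d/2}\|f\|_{H^s_\ep}.
\end{gather*}
We have
\begin{equation}\label{alg}
\|fg\|_{H^r_\ep}\lesssim\|f\|_{C^j_\ep}\|g\|_{H^r_\ep}\quad(|r|\le j),\qquad
\|f\|_{L^\infty}\lesssim\tn f,\qquad\tn{fg}\lesssim\tn f\,\tn g .
\end{equation}
The first bound follows from Leibniz's rule, interpolation and duality. The
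others follow from $\|\hat f\|_{\ell^1}\lesssim\tn f$ and
$\ip{\xi+\xi'}^s\lesssim\ip\xi^s+\ip{\xi'}^s$.

Finally, we fix an even integer $\ell>\max\{s,d\}$, a number
$\beta\in(d/(2s),1)$, and $b:=\min\{1/4,(\beta s-d/2)/2\}$. Note that
$s-2b>d/2$.

\section{Derivation of the auxiliary equation}\label{s:aux}

In the variables $X=(\rho,m)$ with $m=\bj/c$, equation \eqref{ridk} reads
\begin{equation}\label{X}
\dd X=\big(AX-(0,\gamma m+\rho\,K*\rho)\big)\dd t
+\sqrt{2\gamma/N}\,(0,\sqrt\rho\,Q\,\dd W),
\end{equation}
where $A(\rho,m):=-c(\nabla\cdot m,\nabla\rho)$ is skew-adjoint on every
$H^r_\ep$. Let $\bar X=(\br,\bar\bj/c)$.

The eigenvalues $\lambda_k=\int w(x)e^{-ik\cdot x}\dd x$ of $Q^2$ are positive
\cite[Section 2]{CSZ21}. Each $\de^\alpha w$ is bounded in $L^1$, and
$\ep^dw(\ep\,\cdot)$, restricted to a centred period, converges in $L^1$ to
the Gaussian density with covariance $2I$. Therefore
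\begin{equation}\label{eig}
\lambda_k\lesssim_j\ip{\ep k}^{-j}\ \text{ for all }j,\qquad
\sup_k\big|\lambda_k-e^{-|\ep k|^2}\big|\to0,\qquad
\ep^dw(0)\to(4\pi)^{-d/2}.
\end{equation}
Since $\|fe^{ik\cdot x}\|_{H^r_\ep}\lesssim\ip{\ep k}^r\|f\|_{H^r_\ep}$ for
$r\ge0$, we obtain the Hilbert--Schmidt bound
\begin{equation}\label{hs}
N^{-1}\|fQ\|^2_{\HS(L^2,H^r_\ep)}\lesssim\kappa\|f\|^2_{H^r_\ep}.
\end{equation}
By an \emph{energy estimate} we mean the combination of \eqref{hs}, the
maximal inequality for stochastic convolutions with a contraction semigroup
\cite[Theorem 6.10]{DPZ}, and Gronwall's lemma.

Let $\br_\ep$ and $F_\ep$ be the Fourier truncations of $\br$ and $F$ to
$|k|\le\ep^{-\beta}$. They are bounded in $H^s$ and in every $C^j_\ep$,
uniformly in time. As $\ip{\ep k}\lesssim\ep^\beta\ip k$ for
$|k|>\ep^{-\beta}$,
\begin{equation}\label{trunc}
\tn{\br-\br_\ep}+\tn{F-F_\ep}\lesssim\ep^{\beta s-d/2}\le\ep^b .
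\end{equation}
A function that is bounded in $H^s$, with time derivative bounded in
$H^{s-1}$, is $b$-H\"older in $(x,t)$ by interpolation. This applies uniformly
to $\br$, $F$, $\br_\ep$ and $F_\ep$. Hence $a$ is $b$-H\"older in all its
arguments.

Let $S(t,r)$ be the propagator of $A+B$, where
$B(\rho,m):=-(0,\gamma m+F_\ep\rho)$. By \eqref{alg}, $S(t,r)$ and its adjoint
are uniformly bounded on every $H^j_\ep$. We write $S^\rho(t,r)f$ for the
density component of $S(t,r)(0,f)$. The operators $S_0$ and $S_0^\rho$ are
defined in the same way with $F$ in place of $F_\ep$.

The auxiliary process $Z$, with density component $z$, solves
\begin{equation}\label{Z}
Z(t)=\sqrt{2\gamma/N}\int_0^tS(t,r)\,(0,g_r\,Q\,\dd W_r),\qquad
g:=h(\br_\ep+z).
\end{equation}
This equation is locally well posed in $H^n$. Here $n>3\ell+1$ is a large
integer, depending only on $d$, $s$, $\ell$ and $\beta$, that is chosen in the
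proof of Lemma~\ref{l:Z}. For $R>0$ put
\[
\tau:=T\wedge\inf\{t:\|z(t)\|_{C^\ell_\ep}\ge R\mu
\ \text{ or }\ \|Z(t)\|_{H^n_\ep}\ge1\}.
\]
Suppose that $\mu\lesssim1$, so that $\kappa\to0$. Moser's inequality
\eqref{GN} and an energy estimate give
\begin{equation}\label{energy}
\sup_{t\le\tau}\big(\|g_t\|_{L^\infty}+\|g_t\|_{H^n_\ep}\big)\lesssim_R1,
\qquad\E\sup_{t\le\tau}\|Z(t)\|^2_{H^n_\ep}\lesssim_R\kappa .
\end{equation}
Consequently, $\Prob(\tau=T)\to1$ as soon as
\begin{equation}\label{boot}
\sup_{t\le\tau}\|z(t)\|_{C^\ell_\ep}<R\mu\quad\text{with high probability}.
\end{equation}
Replacing $g$ by $\bar g:=h(\br_\ep)$ in \eqref{Z} defines a Gaussian process
$Z^\circ$, with density component $z^\circ$. It satisfies the second bound of
\eqref{energy} on all of $[0,T]$.

\section{Main technical results for the proof of Theorem~\ref{main}}

\subsection{High-frequency analysis of the propagator}

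The first lemma is a low-regularity form of Lax's geometric optics expansion
\cite{Lax}.

\begin{lemma}\label{l:wkb}
The following holds uniformly in $0\le r\le t\le T$ and $k\in\Z^d$.
\begin{enumerate}
\item[(i)] The operator $e^{-ik\cdot x}S(t,r)e^{ik\cdot x}$ is bounded on
$H^s$. The same is true with $S_0$ or $S_0^*$ in place of $S$. If $V$ is the
image of a constant unit vector under $e^{-ik\cdot x}S(t,r)e^{ik\cdot x}$,
then $\|\partial^\alpha V\|_{H^s}\lesssim_\alpha\ep^{-\beta|\alpha|}$.
\item[(ii)] For $k\ne0$, $f\in[H^s]^d$ and $x\in\T^d$,
\[
S^\rho(t,r)(fe^{ik\cdot})(x)=\frac12\sum_{\omega=\pm k/|k|}
a(x,t,r,\omega)\,\omega\cdot f(x^\omega_r)\,e^{ik\cdot x_r^\omega}
+O\big((|k|^{-b}+\ep^b)\|f\|_{H^s}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by $e^{ik\cdot x}$ leaves $B$ unchanged. It turns $A$ into a
Fourier multiplier $A_k$, which is again skew-adjoint. Since $H^s$ is an
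algebra, Gronwall's lemma gives the bounds on $H^s$. The bound on
$\partial^\alpha V$ follows by induction, on differentiating the equation and
using $\|\partial^\alpha F_\ep\|_{H^s}\lesssim\ep^{-\beta|\alpha|}$. This
proves (i).

For (ii), let $\omega_\iota=\iota k/|k|$ for $\iota\in\{0,\pm1\}$. Let
$\Pi_{\pm1}(k)$ be the orthogonal projection onto $(1,\omega_{\pm1})/\sqrt2$,
and let $\Pi_0=I-\Pi_1-\Pi_{-1}$. At frequency $\xi$, the symbol of $e^{uA_k}$
is $\sum_\iota e^{-i\iota cu|k+\xi|}\Pi_\iota(k+\xi)$. Define $\tilde A_k$ by
requiring that $e^{u\tilde A_k}$ have the symbol
\[
\sum_\iota e^{-icu(k+\xi)\cdot\omega_\iota}\Pi_\iota(k).
\]
By Taylor's formula, the two symbols differ by $O(\min\{1,\ip\xi^2/|k|\})$ for
$|u|\le T$. The two groups therefore differ by $O(|k|^{-b})$ as maps from
$H^s$ to $H^{s-2b}$. Let $V$ and $\tilde V$ be the evolutions under $A_k+B$
and $\tilde A_k+B$ that start from $(0,f)$ at time $r$, with $\|f\|_{H^s}=1$.
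Duhamel's formula and Gronwall's lemma give $V-\tilde V=O(|k|^{-b})$ in
$H^{s-2b}\subset C^0$.

The components $V_\iota:=e^{i\iota c|k|(t-r)}\Pi_\iota(k)\tilde V$ satisfy
\[
(\partial_t+c\,\omega_\iota\cdot\nabla)V_\iota
=\sum_{\iota'}e^{i(\iota-\iota')c|k|(t-r)}\,\Pi_\iota BV_{\iota'} .
\]
They are bounded in $H^s$ and their time derivatives are bounded in $H^{s-1}$,
so they are uniformly $b$-H\"older. Integrate along characteristics. The terms
with $\iota'\ne\iota$ are oscillatory integrals of $b$-H\"older functions, and
contribute $O(|k|^{-b})$. For $\iota=\pm1$ we have
$\Pi_\iota B\Pi_\iota=-\frac12(\gamma+\omega_\iota\cdot F_\ep)\Pi_\iota$. By
\eqref{trunc}, it follows that
\[
V_\iota(x,t)=a(x,t,r,\omega_\iota)\,\Pi_\iota\big(0,f(x_r^{\omega_\iota})\big)
+O(|k|^{-b}+\ep^b).
\]
The density component of $\Pi_{\pm1}(0,f)$ is $\omega_{\pm1}\cdot f/2$, and
that of any vector in the range of $\Pi_0$ is zero. This proves (ii).
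\end{proof}

The next lemma bounds the variance at a point by an average over a light cone.
Let $\mathcal V^\alpha_{t,r}(g;x)$ be the squared norm of the linear
functional $f\mapsto\de^\alpha S^\rho(t,r)(g\,Qf)(x)$ on $L^2$.

\begin{lemma}\label{l:cone}
Let $d>1$ and $q=2d/(2d-1)$. There are $b_1\in(0,1/2]$ and functions
$\Gamma_u\ge0$ on $\T^d$, depending on $\ep$ and on $u\in(0,T]$, such that
\begin{equation}\label{Gamma}
\|\Gamma_u\|_{L^1}\lesssim1,\qquad
\|\Gamma_u\|_{L^\infty}\lesssim\ep^{1/2-d},\qquad
\|\Gamma_u*\Gamma_{u'}\|_{L^q}\lesssim(uu')^{-1/4}.
\end{equation}
Moreover, for $j\in\{2\ell,3\ell\}$, $|\alpha|\le j-\ell$ and any $g\in C^j$,
\begin{equation}\label{cone}
\ep^d\,\mathcal V^\alpha_{t,r}(g;x)\lesssim\big(\Gamma_{t-r}*e_j(g)\big)(x)
+\big(\ep^{b_1}+\mathbf 1_{t-r<\sqrt\ep}\big)\|e_j(g)\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Define $\psi$ by $\int\psi\cdot f=\de^\alpha S^\rho(t,r)(J^{-j}f)(x)$. Then
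$\mathcal V^\alpha_{t,r}(g;x)=\|Q(gJ^j\psi)\|^2_{L^2}$. As $j$ is even,
$gJ^j\psi$ is a linear combination of terms
$\de^{\alpha'}(\psi\,\de^{\alpha''}g)$ with $|\alpha'|+|\alpha''|\le j$. Each
$Q\de^{\alpha'}$ is bounded on $L^2$ by \eqref{eig}. Hence
\[
\mathcal V^\alpha_{t,r}(g;x)\lesssim\int e_j(g)\,|\psi|^2 .
\]
By Lemma~\ref{l:wkb}, the vector $\int\psi(y)e^{ik\cdot y}\dd y$ equals
\[
\frac{(i\ep k)^\alpha}{2\ip{\ep k}^{j}}\sum_{\omega=\pm k/|k|}
a(x,t,r,\omega)\,\omega\,e^{ik\cdot x_r^\omega}
+O\Big(\ip{\ep k}^{-\ell}\big(\ip k^{-b}+\ep^b+\ep^{1-\beta}\big)\Big),
\]
where the sum is omitted for $k=0$. Parseval's identity gives
$\ep^d\|\psi\|_{L^2}^2\lesssim1$. This settles the case $t-r<\sqrt\ep$, in
which we take $\Gamma_{t-r}=0$.

For $t-r\ge\sqrt\ep$, the error term defines a function with squared
$L^2$-norm $O(\ep^{2\min\{b,1-\beta\}-d})$. The main term defines two sums of
the type in Lemma~\ref{l:shell}, evaluated at $x-y$ and with $u=\pm c(t-r)$.
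Their angular factors are bounded in $C^b(\Sp)$. Let $\Gamma_{t-r}$ be the sum
of the majorants from that lemma over both signs and all $(j,\alpha)$. It does
not depend on $x$. This gives \eqref{cone} and the first two bounds in
\eqref{Gamma}.

Before periodisation, $\Gamma_u$ is a mixture, with bounded total mass, of
uniform measures on spheres of radius comparable to $u$. The last bound in
\eqref{Gamma} therefore follows from Lemma~\ref{l:spheres}.
\end{proof}

\subsection{Extremes of the auxiliary process}

\begin{lemma}\label{l:gauss}
Let $d>1$. There is $C_0$ such that
$\sup_{t\le T}\|z^\circ(t)\|_{C^\ell_\ep}\le C_0\mu$ with high probability.
For every closed box $\mathcal B\subset\T^d\times[0,T]$ with non-empty
interior, and for either sign,
\[
\mu^{-1}\max_{\mathcal B}(\pm z^\circ)\to
\sqrt{2(d+1)\max\nolimits_{\mathcal B}v}\quad\text{in probability}.
\]
\end{lemma}

\begin{proof}
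\emph{Step 1: covariances.} Expand the noise in Fourier modes and apply
Lemma~\ref{l:wkb}(ii). The function $\bar g$ is bounded in $H^s$ and converges
uniformly to $\sqrt{\br}$. With
$\mathsf a(x,t,r,\omega):=a(x,t,r,\omega)\,\br(x_r^\omega,r)^{1/2}$, we find
that $\kappa^{-1}\E[z^\circ(x,t)z^\circ(x',t')]$ equals
\begin{multline*}
\frac{\gamma\,\ep^d}{2(2\pi)^d}\sum_{k\ne0}\lambda_k
\sum_{\omega,\omega'=\pm k/|k|}\omega\cdot\omega'\int_0^{t\wedge t'}
\mathsf a(x,t,r,\omega)\,\mathsf a(x',t',r,\omega')\\
\times e^{ik\cdot(x-x'-c(t-r)\omega+c(t'-r)\omega')}\,\dd r+o(1),
\end{multline*}
uniformly in both points. If $\omega'=-\omega$, the integrand oscillates in
$r$ with frequency $2c|k|$. The integral is then $O(|k|^{-b})$, and these terms
sum to $o(1)$. For $\omega'=\omega$ we apply Lemma~\ref{l:sums}(i). It shows
that
\begin{equation}\label{var}
\E z^\circ(x,t)^2=\kappa\,(v(x,t)+o(1))\quad\text{uniformly}.
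\end{equation}
It also shows that for each $\eta>0$ there is $R'$ such that, for small $\ep$,
the covariance at points at least $R'\ep$ apart has modulus at most
$\eta\kappa$.

\emph{Step 2: upper bounds.} The map $f\mapsto S(t,r)(0,\bar g\,Qf)$ is
bounded from $L^2$ to every $H^j_\ep$. By \eqref{alg},
$\E|\de^\alpha Z^\circ(x,t)|^2\lesssim_\alpha\kappa$ for all $\alpha$. The
continuity equation expresses $\ep\partial_tz^\circ$ through first-order
derivatives $\de Z^\circ$. So the increments of $\de^\alpha z^\circ$ have
standard deviation $\lesssim\sqrt\kappa\,(|x-x'|+|t-t'|)/\ep$.

By Dudley's bound, the expected supremum of $\pm\de^\alpha z^\circ$ over a
space-time cube of side $\ep$ is $O(\sqrt\kappa)=o(\mu)$. There are
$O(\ep^{-d-1})$ such cubes. The Borell--TIS inequality and a union bound give
the first assertion. Together with \eqref{var}, they also give the upper bound
in the second.

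\emph{Step 3: lower bound.} Fix $\eta\in(0,1)$ and a sub-box of $\mathcal B$
on which $v\ge(1-\eta)\max_{\mathcal B}v>0$. By Step 1, it contains
$\gtrsim_\eta\ep^{-d-1}$ points at which the values of $z^\circ$ have pairwise
correlations at most $\eta$. By Slepian's lemma, the maximum of the normalised
values stochastically dominates
$\sqrt\eta\,\mathcal N_0+\sqrt{1-\eta}\max_{i\ge1}\mathcal N_i$, where the
$\mathcal N_i$ are independent standard Gaussians. This variable is
$(1+o_\Prob(1))\sqrt{2(1-\eta)(d+1)L}$. Use \eqref{var} and let $\eta\to0$.
\end{proof}

\begin{lemma}\label{l:Z}
Suppose that $\mu^2\to\nu\in[0,\infty)$. For suitable $n$ and $R$, we have
$\Prob(\tau=T)\to1$ and
\[
\min_{\T^d\times[0,\tau]}(\br+z)\to\Theta(\nu)\quad\text{in probability}.
\]
If $d>1$, then also
$\sup_{t\le\tau}\|z(t)-z^\circ(t)\|_{C^\ell_\ep}=o_\Prob(\mu)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:Z} in dimension $d=1$]
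Write $Z=(z,m)$ and $Z_\omega=(z+\omega m)/2$ for $\omega=\pm1$, so that
$z=Z_{1}+Z_{-1}$. Along the characteristic $t\mapsto x+c\omega t$,
\begin{equation}\label{char}
\dd Z_\omega=\tfrac12\big(-(\gamma+\omega F_\ep)Z_\omega
+(\gamma-\omega F_\ep)Z_{-\omega}\big)\dd t
+\omega\sqrt{\gamma/(2N)}\;g\,Q\,\dd W .
\end{equation}
By \eqref{eig}, the noise term is
$\sqrt\kappa\,\varsigma_\ep\,g\,\dd\mathsf B^{x,\omega}$ with
$\varsigma_\ep\to\varsigma$. For fixed $\omega$, the $\mathsf B^{x,\omega}$
are jointly Gaussian standard Brownian motions with correlations
$w(x-x')/w(0)$.

\emph{Step 1: uniform bounds.} Let
\[
M_j(t,p):=\max_\omega\sup_x\Big\|\sup_{r\le t\wedge\tau}
|\de^jZ_\omega(x+c\omega r,r)|\Big\|_{L^p(\Omega)},\qquad j\le\ell+1 .
\]
These numbers are finite by the definition of $\tau$. Apply $\de^j$ to
\eqref{char}. The martingale part has bracket density $\lesssim\kappa e_j(g)$.
All derivatives of $h$ of positive order are bounded, so
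\[
e_j(g)^{1/2}\lesssim|\de^jz|+\Big(1+\sum_{i<j}|\de^iz|\Big)^j .
\]
For $p\ge2$, inequality \eqref{BDG} gives
\[
M_j(t,p)^2\lesssim(1+\kappa p)\int_0^tM_j(r,p)^2\dd r+\sum_{i<j}M_i(T,p)^2
+\kappa p\Big(1+\sum_{i<j}M_i(T,jp)\Big)^{2j},
\]
with constants independent of $R$ and $p$. Recall that
$\kappa L=\mu^2\lesssim1$. Gronwall's lemma and induction on $j$ give
$M_j(T,CL)\lesssim_C\mu$ for every fixed $C\ge1$.

Now use $\|f\|_{L^\infty}\lesssim\ep^{-1/p}(\|f\|_{L^p}+\|\de f\|_{L^p})$ with
$p=L$, so that $\ep^{-1/p}=e$. By Fubini's theorem, the $L^L(\Omega)$-norm of
$\sup_{t\le\tau}\|Z\|_{C^\ell_\ep}$ is at most $C_0\mu$, with $C_0$
independent of $R$. By Markov's inequality,
\begin{equation}\label{1dsup}
\sup_{t\le\tau}\|Z(t)\|_{C^\ell_\ep}\le eC_0\mu
\end{equation}
with probability at least $1-\ep$. Thus \eqref{boot} holds for $R=3C_0$. This
completes the proof if $\nu=0$, so assume $\nu>0$ from now on.

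\emph{Step 2: the opposite wave is small on average.} Let
$\mathcal X\subset\T$ be a deterministic set with at most $\ep^{-2}$ points.
We claim that
\begin{equation}\label{flux}
\max_{x\in\mathcal X,\ \omega}\int_0^\tau Z_{-\omega}(x+c\omega t,t)^2\dd t
\to0\quad\text{in probability}.
\end{equation}
The equation for $f(y,t):=Z_{-\omega}(y+x+c\omega t,t)$ has the transport term
$2c\omega\,\partial_yf$, and
\[
\int_0^{2\pi}y\,\partial_y(f^2)\,\dd y=2\pi f(0,t)^2-\|f\|^2_{L^2}.
\]
It\^o's formula for $\int_0^{2\pi}yf^2\dd y$ therefore yields
\[
\int_0^\tau f(0,t)^2\dd t\lesssim\sup_{t\le\tau}\|Z\|^2_{L^2}+\kappa
+|\mathcal M^{x,\omega}_\tau|,
\]
where $\mathcal M^{x,\omega}$ is a martingale with bracket $O(1/N)=O(\ep)$.
The claim follows from \eqref{energy}, \eqref{exp} and a union bound.

\emph{Step 3: reduction to scalar diffusions.} Fix $\eta\in(0,1/4)$. To each
$x\in\mathcal X$ and each $\omega$, attach a point $\bar x$ with
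$|x-\bar x|\le\eta$ and a Brownian motion $\mathsf B$ with
$\dd\ip{\mathsf B-\mathsf B^{x,\omega}}\le\ep\,\dd t$. Let $Y=Y^{x,\omega}$
solve
\[
\dd Y=-\tfrac12(\gamma+\omega F)Y\dd t
+\sqrt\kappa\,\varsigma\,h(\br+Y)\,\dd\mathsf B,\qquad Y(0)=0,
\]
with $F$ and $\br$ evaluated at $(\bar x+c\omega t,t)$. Subtract this from
\eqref{char}. Stop at $\tau$, or earlier if the integral in \eqref{flux}
reaches $\eta^2$. Let $\Delta(t)$ be the $L^{3L}(\Omega)$-norm of the running
maximum of the modulus of the stopped difference. The function $h$ is
Lipschitz, and $F$ and $\br$ are $b$-H\"older. So \eqref{BDG}, \eqref{trunc}
and Step 1 give
\[
\Delta(t)^2\lesssim(1+\kappa L)\Big(\int_0^t\Delta(r)^2\dd r+\eta^{2b}
+o(1)\Big).
\]
Hence $\Delta(T)\lesssim\eta^b$ for small $\ep$. The stopped difference
exceeds $e\Delta(T)$ with probability at most $\ep^3$. A union bound and
\eqref{flux} show that, with high probability,
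\begin{equation}\label{ZY}
\max_{x\in\mathcal X,\ \omega}\ \sup_{t\le\tau}
|Z_\omega(x+c\omega t,t)-Y^{x,\omega}(t)|\lesssim\eta^b .
\end{equation}

\emph{Step 4: large deviations.} For fixed $\bar x$, the coefficients of the
equation for $Y$ are continuous, Lipschitz in $Y$ and of linear growth. By the
Freidlin--Wentzell theorem, in the form \cite[Theorem 3.1]{ChF}, $Y$ satisfies
a large deviation principle in $C([0,T])$ with speed $1/\kappa=L/\mu^2$. The
rate of a path is the infimum of $\frac12\|\phi\|^2_{L^2}$ over the controls
that produce it in \eqref{control}. Also, $D_\omega$ is continuous in
$(x,t,\nu)$, by Gronwall's lemma and rescaling of the controls.

First let $\mathcal X$ be a grid of mesh $\ep^{1+\eta}$. Take
$\mathsf B=\mathsf B^{x,\omega}$, and choose $\bar x$ in a fixed finite
$\eta$-net. Outside an event of probability $\ep^{1+2\eta-o(1)}$, the path
$Y^{x,\omega}$ is within $\eta$ of a controlled path with
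$\|\phi\|^2_{L^2}\le2\nu(1+2\eta)$. With high probability, this holds for all
$x\in\mathcal X$ at once. By \eqref{1dsup}, $Z_\omega$ varies by $O(\ep^\eta)$
between neighbouring characteristics. Using \eqref{ZY} and letting
$\eta\to0$, we obtain $\min(\br+z)\ge\Theta(\nu)-o_\Prob(1)$.

For the reverse inequality, fix $(x_0,t_0)$ with $0<t_0<T$. For each $\omega$,
put $\bar x=x_0-c\omega t_0$ and choose a controlled path $\mathsf y_\omega$
with
\[
\|\phi\|^2_{L^2}\le2\nu(1-2\eta),\qquad
\mathsf y_\omega(t_0)\le-D_\omega(x_0,t_0;\nu(1-2\eta))+\eta .
\]
Let $\mathcal X$ consist of about $\eta\ep^{\eta-1}$ points within $\eta$ of
$\bar x$, spaced $\ep^{1-\eta}$ apart. The correlation matrix $\mathsf C$ of
$(\mathsf B^{x,\omega})_{x\in\mathcal X}$ differs from the identity by less
than any power of $\ep$. Applying $\mathsf C^{-1/2}$ to this vector produces
independent Brownian motions that are admissible in Step 3.

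The resulting $Y^{x,\omega}$ are independent. Each is within $\eta$ of
$\mathsf y_\omega$ with probability at least $\ep^{1-2\eta+o(1)}$. With high
probability, at least one of them is. We thus find one characteristic in each
direction, and the two cross within $O(\eta)$ of $(x_0,t_0)$. Evaluate
$z=Z_1+Z_{-1}$ at the crossing, use \eqref{ZY}, and let $\eta\to0$. This gives
\[
\min(\br+z)\le\br(x_0,t_0)-D(x_0,t_0;\nu)+o_\Prob(1).
\]
Since $(x_0,t_0)$ was arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:Z} in dimension $d>1$]
Take $R=C_0+1$, with $C_0$ from Lemma~\ref{l:gauss}.

\emph{Step 1: crude bounds on high derivatives.} Let $p=2n/(3\ell+1)$, and
choose $n$ so that $p\ge4d/b_1$. By \eqref{energy} and \eqref{GN}, the
functions $\de^\alpha g$ and $\de^\alpha z$ with $|\alpha|\le3\ell+1$ are
bounded in $L^p$ on $[0,\tau]$. Sobolev's inequality on cubes of side $\ep$
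gives $\|f\|_{L^\infty}\lesssim\ep^{-d/p}\|e_1(f)^{1/2}\|_{L^p}$. Hence, on
$[0,\tau]$ and with deterministic constants,
\begin{equation}\label{crude}
\|e_{3\ell}(g)\|_{L^{2d}}\lesssim1,\qquad
\|e_{3\ell}(g)+e_{3\ell}(z)\|_{L^\infty}\lesssim\ep^{-b_1/2}.
\end{equation}

\emph{Step 2: cone averages of $z$ are small.} Fix $x$ and $r<t$. For $r'<r$,
define the operator $\Phi_{r'}$ between $L^2$-spaces by
\[
\Phi_{r'}f:=\mathbf 1_{r'\le\tau}\sqrt{2\gamma/N}\,
\Big(\Gamma_{t-r}(x-\cdot)^{1/2}\,\de^\alpha S^\rho(r,r')(g_{r'}Qf)
\Big)_{|\alpha|\le2\ell}.
\]
On $\{r\le\tau\}$ we have
$(\Gamma_{t-r}*e_{2\ell}(z(r)))(x)=\|\int_0^r\Phi\,\dd W\|^2_{L^2}$. Apply
\eqref{cone} with $j=3\ell$, and then H\"older's inequality, \eqref{Gamma} and
\eqref{crude}. We get
\begin{align*}
\int_0^r\|\Phi_{r'}\|^2_{\HS}\,\dd r'
&\lesssim\kappa\int_0^{r\wedge\tau}
\big(\Gamma_{t-r}*\Gamma_{r-r'}*e_{3\ell}(g_{r'})\big)(x)\,\dd r'
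+\kappa\ep^{b_1/2}\\
&\lesssim\kappa\,(t-r)^{-1/4}.
\end{align*}
The operator norm is much smaller. By \eqref{alg}, \eqref{Gamma} and
\eqref{crude},
\[
\|\Phi_{r'}\|^2_{\mathrm{op}}\lesssim\mathbf 1_{r'\le\tau}\,
N^{-1}\|\Gamma_{t-r}\|_{L^\infty}\|g_{r'}\|^2_{C^{2\ell}_\ep}
\lesssim\kappa\,\ep^{1/4}.
\]
Lemma~\ref{l:mart} now gives a constant $C$ such that
\[
\Prob\Big(r\le\tau,\ \big(\Gamma_{t-r}*e_{2\ell}(z(r))\big)(x)
>C\kappa(t-r)^{-1/4}\Big)\le\exp(-\ep^{-1/4}/C).
\]
For fixed $(x,t)$, the set of times $r$ at which this event occurs has
expected measure at most $T\exp(-\ep^{-1/4}/C)$. On that set we use
\eqref{crude}. Let $\mathcal X$ be a grid in $\T^d\times[0,T]$ of mesh
$\ep^{d+2}$ that includes the time $0$. It has polynomially many points. By
Markov's inequality and a union bound, with high probability
\begin{equation}\label{avg}
\max_{(x,t)\in\mathcal X}\int_0^{t\wedge\tau}
\big(\Gamma_{t-r}*e_{2\ell}(z(r))\big)(x)\,\dd r\lesssim\kappa+\ep .
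\end{equation}

\emph{Step 3: linearisation.} On $[0,\tau]$ we have the pointwise bound
\begin{equation}\label{tame}
e_{2\ell}(g-\bar g)\lesssim e_{2\ell}(z).
\end{equation}
To see this, write $g-\bar g=z\int_0^1h'(\br_\ep+uz)\,\dd u$ and apply
$\de^\alpha$ with $|\alpha|\le2\ell$. Each resulting term contains at least
one factor $\de^{\alpha'}z$, and at most one such factor has $|\alpha'|>\ell$.
Those with $|\alpha'|\le\ell$ are bounded, by the definition of $\tau$.

For $|\alpha|\le\ell$ and $t\le\tau$, the number $\de^\alpha(z-z^\circ)(x,t)$
equals
\[
\sqrt{2\gamma/N}\int_0^t\mathbf 1_{r\le\tau}\,
\de^\alpha S^\rho(t,r)\big((g_r-\bar g_r)Q\,\dd W_r\big)(x).
\]
For fixed $(x,t)\in\mathcal X$, this is the terminal value of a martingale.
Apply \eqref{cone} with $j=2\ell$, together with \eqref{tame} and
\eqref{crude}. On the event \eqref{avg}, the bracket is
$O(\kappa(\kappa+\ep^{b_1/2}))$. By \eqref{exp} and a union bound, with high
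probability
\[
|\de^\alpha(z-z^\circ)(x,t)|\lesssim\mu\,(\kappa+\ep^{b_1/2})^{1/2}=o(\mu)
\quad\text{for all }(x,t)\in\mathcal X\text{ with }t\le\tau .
\]
By the continuity equation, \eqref{alg} and \eqref{energy}, the Lipschitz
constant of $\de^\alpha(z-z^\circ)$ on $\T^d\times[0,\tau]$ is
$O_\Prob(\sqrt\kappa\,\ep^{-1-d/2})$. So the estimate extends off the grid,
and $\sup_{t\le\tau}\|z-z^\circ\|_{C^\ell_\ep}=o_\Prob(\mu)$.

Lemma~\ref{l:gauss} now gives \eqref{boot}. For the limit of $\min(\br+z)$,
cover $\T^d\times[0,T]$ by finitely many boxes on which $\br$ and $v$ are
almost constant, and apply Lemma~\ref{l:gauss} to each box.
\end{proof}

\subsection{Comparison of RIDK with the auxiliary process}

\begin{lemma}\label{l:compare}
Suppose that $\mu\lesssim1$, fix $R$, and let
$\tau':=\tau\wedge\inf\{t:\min_x(\br_\ep+z)\le\delta/2\}$. Then $\zeta>\tau'$
with high probability, and
\[
\sup_{t\le\tau'}\|\rho-\br-z\|_{L^\infty}=O_\Prob(\sqrt\kappa)=o_\Prob(\mu).
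\]
\end{lemma}

\begin{proof}
Let $Y=(Y_\rho,Y_m):=X-\bar X-Z$ and $f:=\br_\ep+z$. Up to $\tau'$ we have
$g=\sqrt f$. Thus $Y(0)=0$ and
\[
\dd Y=\big(AY-(0,\gamma Y_m+\mathcal R)\big)\dd t
+\sqrt{2\gamma/N}\,\big(0,(\sqrt\rho-\sqrt f)\,Q\,\dd W\big),
\]
where
\[
\mathcal R=z\,(F-F_\ep)+Y_\rho F+(\br+z+Y_\rho)\,K*(z+Y_\rho).
\]
Let $\tau''$ be the minimum of $\tau'$ and the first time at which
$\tn Y=\eta_0$, for a small constant $\eta_0$. Before $\tau''\wedge\zeta$, we
have $\rho\ge\delta/4$, and $\|X\|_{\mathcal W^s}$ is bounded by a
deterministic constant depending on $\ep$. Hence $\zeta>\tau''$. We estimate
the coefficients on $[0,\tau'']$.

The functions $\sqrt f$ and $1/f$ are bounded in $C^\ell_\ep$, and
$\tn{\rho-f}\lesssim\tn Y+\ep^b$. If $\eta_0$ is small, \eqref{alg} allows us
to sum the binomial series:
\[
\tn{\sqrt\rho-\sqrt f}\le\sum_{j\ge1}\Big|\binom{1/2}{j}\Big|\;
\tn{\sqrt f\,((\rho-f)/f)^j}\lesssim\tn Y+\ep^b .
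\]
By \eqref{alg} and \eqref{trunc}, multiplication by each of $\br$, $F$, $z$
and $Y_\rho$ is bounded for $\tn\cdot$. So is convolution with $K$. Hence
\[
\tn{\mathcal R}\lesssim\mu\ep^b+\tn Y+\tn{K*z}.
\]
For $r\le\tau$, the operator $S^\rho(t,r)g_rQ$ is bounded from $L^2$ to
$H^\ell_\ep$. It\^o's isometry gives
$\E[\mathbf 1_{t\le\tau}|\hat z_k(t)|^2]\lesssim N^{-1}\ip{\ep k}^{-2\ell}$.
Therefore
\[
\E\big[\mathbf 1_{t\le\tau}\tn{K*z(t)}^2\big]
\lesssim\kappa\sum_k|\hat K_k|^2\lesssim\kappa .
\]
Also $\mu^2\ep^{2b}\lesssim\kappa$. An energy estimate now gives
$\E\sup_{t\le\tau''}\tn Y^2\lesssim\kappa$. Thus $\tau''=\tau'$ with high
probability, and the lemma follows from \eqref{alg}.
\end{proof}

\subsection{Failure of the lower bound far below the threshold}

The next argument compares a martingale with a Brownian motion through a
convex function, an idea that goes back at least to Hajek \cite{Hajek}. We
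then average the comparison over space.

\begin{lemma}\label{l:fail}
If $\mu\to\infty$, then $\Prob(\mathcal E)\to0$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be the minimum of $T$ and the first time at which
$\min\rho<\delta$ or $\|X\|_{\mathcal W^s}\ge R'$. It suffices to show that
$\Prob(\vartheta=T)\to0$ uniformly in $R'$. None of the bounds below depends
on $R'$. On $[0,\vartheta]$ the density is at least $\delta$ and has constant
mass, so $\|\sqrt\rho\|_{L^2}+\|K*\rho\|_{L^\infty}\lesssim1$. An energy
estimate gives
\begin{equation}\label{L2}
\E\sup_{r\le t\wedge\vartheta}\|X(r)\|^2_{L^2}\lesssim1+\kappa t .
\end{equation}
Fix $0<t\le\min\{T,1/c\}$. In Steps 1--3 the constants do not depend on $t$,
although how small $\ep$ must be does.

\emph{Step 1: a lower bound on the noise.} Let $\varphi\ge0$ be the product of
$d$ Fej\'er kernels of order $\lfloor1/(d\ep)\rfloor$, with $\int\varphi=1$.
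Its Fourier multiplier vanishes for $|k|>1/\ep$. It is at least $1/2$ for
$|k|\le c_1/\ep$, where $c_1\in(0,1)$ depends only on $d$. Define
$\psi=\psi_{x,r}$ by $\int\psi\cdot f=(\varphi*S^\rho(t,r)f)(x)$. We claim
that, for some $c_2>0$,
\begin{equation}\label{lower}
\frac{2\gamma}N\|Q(\sqrt\rho\,\psi_{x,r})\|^2_{L^2}\ge c_2\kappa
\qquad\text{for all }x\text{ and all }r\le\vartheta\wedge(t/2) .
\end{equation}

Let $\Pi$ be the projection onto frequencies $|k|\le2/\ep$. The amplitude $a$
is uniformly continuous and bounded below, and $\varphi$ is an approximate
identity. So Lemma~\ref{l:wkb}(ii) gives, for $0<|k|\le c_1/\ep$,
\[
\Big|\int\psi\,e^{ik\cdot y}\dd y\Big|\ge
\tfrac12(\min a)\,|\sin(c(t-r)|k|)|-O(|k|^{-b})-o(1).
\]
Write $2\sin^2u=1-\cos2u$ and apply Lemma~\ref{l:sums}(ii), with a cut-off
supported in $\{0<|\xi|<c_1\}$. This shows that
$\|\Pi\psi\|^2_{L^2}\gtrsim\ep^{-d}$.

For $|k|>2/\ep$, the same Fourier coefficient involves only frequencies of
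size at least $|k|/2$ of the amplitudes $V$ in Lemma~\ref{l:wkb}(i). It is
therefore $O((\ep^\beta|k|)^{-j})$ for every $j$. As $\beta<1$, it follows that
$\|\psi-\Pi\psi\|_{L^\infty}\lesssim1$. Since $\lambda_k\gtrsim1$ for
$|k|\le2/\ep$, we obtain
\[
\|Q(\sqrt\rho\,\psi)\|_{L^2}\|\Pi\psi\|_{L^2}
\gtrsim\int\sqrt\rho\,\psi\cdot\Pi\psi
\ge\sqrt\delta\,\|\Pi\psi\|^2_{L^2}-C\|\Pi\psi\|_{L^2}.
\]
This proves \eqref{lower}.

\emph{Step 2: convexity.} Let $M_x(r)$ be the density component of
$\varphi*S(t,r)X(r)$ at $x$. By \eqref{X},
\[
\dd M_x=-\ip{\rho\,(K*\rho-F_\ep),\psi_{x,r}}_{L^2}\,\dd r
+\sqrt{2\gamma/N}\,\ip{Q(\sqrt\rho\,\psi_{x,r}),\dd W}_{L^2}.
\]
We have $|M_x(0)|\le C_1$, because $S(t,0)$ is bounded on $H^s$. On
$\{\vartheta=T\}$ we have $M_x(t)=(\varphi*\rho(t))(x)\ge0$.

For a standard Gaussian $\mathcal N$, let
$G(y,q):=\E\max\{0,-y-\sqrt q\,\mathcal N\}$. Then
\[
-1\le\partial_yG\le0,\qquad\partial_qG=\tfrac12\partial_y^2G\ge0,\qquad
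G(y,q)\le\sqrt q\quad\text{for }y\ge0 .
\]
Put $q(r):=\kappa/N+c_2\kappa\max\{0,t/2-r\}$. It\^o's formula and
\eqref{lower} give $\dd G(M_x,q)\ge\partial_yG(M_x,q)\,\dd M_x$ on
$[0,t\wedge\vartheta]$. Integrate in $r$ and in $x$, and set
\[
\Psi_r:=\int\partial_yG(M_x(r),q(r))\,\psi_{x,r}\,\dd x .
\]
On $\{\vartheta=T\}$ we obtain
\begin{equation}\label{convex}
G(C_1,c_2\kappa t/2)\lesssim\sqrt{\kappa/N}+|\mathcal M|+\mathcal I,
\end{equation}
where
\[
\mathcal M:=N^{-1/2}\int_0^{t\wedge\vartheta}\ip{Q(\sqrt\rho\,\Psi_r),\dd W},
\qquad
\mathcal I:=\int_0^{t\wedge\vartheta}|\ip{\rho\,(K*\rho-F_\ep),\Psi_r}|\,\dd r .
\]
The function $\Psi_r=S^\rho(t,r)^*(\varphi*\partial_yG)$ is bounded in
$H^s_\ep$. By \eqref{alg} and interpolation, $\|\Psi_r\|_{L^2}\lesssim1$ and
$\|\Psi_r\|_{L^4}\lesssim\ep^{-d/4}$. Using \eqref{L2}, we find
\begin{equation}\label{MI}
\E\mathcal M^2\lesssim N^{-1}(1+\sqrt\kappa)\ep^{-d/2}
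=\kappa\,(\ep^{d/2}+N^{-1/2}),\qquad
\E\mathcal I\lesssim t\,(1+\sqrt{\kappa t}).
\end{equation}
By passing to subsequences, we may assume that $\kappa\to\infty$ or that
$\kappa$ is bounded.

\emph{Step 3: the case $\kappa\to\infty$.} The left-hand side of
\eqref{convex} is eventually $\gtrsim\sqrt{\kappa t}$. By \eqref{MI} and
Markov's inequality, $\Prob(\vartheta=T)\lesssim t+o(1)$. Now let $t\to0$.

\emph{Step 4: the case of bounded $\kappa$.} Keep $t$ fixed. Since
$1/\kappa=o(L)$, the left-hand side of \eqref{convex} is
$\gtrsim e^{-C/\kappa}=\ep^{o(1)}$. It suffices to bound the right-hand side,
in probability, by a positive power of $\ep$. As $N\gtrsim\ep^{-d}$, only
$\mathcal I$ needs a better estimate than \eqref{MI}.

Let $f:=K*(\rho-\br)$, and let $\mathcal K_{r,r'}$ be the operator
$\phi\mapsto K*S_0^\rho(r,r')\phi$. For $r\le\vartheta$,
\begin{align*}
f(r)&=-\int_0^r\mathcal K_{r,r'}\big(\rho(r')f(r')\big)\dd r'+\Xi(r),\\
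\Xi(r)&:=\sqrt{2\gamma/N}\int_0^r\mathbf 1_{r'\le\vartheta}\,
\mathcal K_{r,r'}(\sqrt\rho\,Q\,\dd W_{r'}).
\end{align*}
The kernel $\mathsf k(x,y)$ of $\mathcal K_{r,r'}$ satisfies
\[
\sup_x\int|\mathsf k(x,y)|^2\dd y+\sup_y\int|\mathsf k(x,y)|^2\dd x
\lesssim\|K\|^2_{L^2}.
\]
The first term is bounded because $S_0$ is bounded on $L^2$. For the second,
use Parseval's identity in $x$ and the uniform bound on $S_0^*$ applied to
plane waves from Lemma~\ref{l:wkb}(i).

Thus $\mathcal K_{r,r'}$ maps $L^2$ to $L^\infty$ and $L^1$ to $L^2$. By
interpolation, it maps $L^{4/3}$ to $L^4$. By Schur's test, the kernel
$|\mathsf k|^2$ defines a bounded operator on $L^2$. So \eqref{BDG} and
\eqref{L2} give
\[
\E\|\Xi(r)\|^4_{L^4}\lesssim N^{-2}\,\E\sup_{r'\le\vartheta}\|\rho\|^2_{L^2}
\lesssim N^{-2}.
\]
Moreover,
\[
\|f(r)\|_{L^4}\lesssim\|\Xi(r)\|_{L^4}
+\int_0^r\|\rho\|_{L^2}\|f\|_{L^4}\,\dd r' .
\]
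Gronwall's lemma, applied pathwise, and \eqref{L2} yield
$\int_0^\vartheta\|f\|_{L^4}\dd r=O_\Prob(N^{-1/2})$. Finally,
$K*\rho-F_\ep=(F-F_\ep)+f$, so H\"older's inequality gives
\[
\mathcal I=O_\Prob\big(\ep^b+N^{-1/2}\ep^{-d/4}\big)
=O_\Prob\big(\ep^b+\ep^{d/4}\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}

The function $D$ is continuous, and it vanishes if $\nu=0$ or $t=0$. For
$t>0$, it increases strictly to infinity with $\nu$. This is clear for $d>1$.
For $d=1$, the supremum defining $D_\omega$ is attained, because
$\phi\mapsto\mathsf y(t)$ is weakly continuous on balls of $L^2$. Subtracting
a positive constant from $\phi$ strictly decreases $\mathsf y(t)$, by
comparison of scalar ODEs. Since $\inf h>0$, we also have
$\mathsf y(t)\to-\infty$ as a constant control tends to $-\infty$.

Hence $\Theta$ is continuous and non-increasing, with $\Theta(0)>\delta$ and
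$\Theta(\nu)\to-\infty$. If $\Theta(\nu)\le\delta$, the minimum is attained at
a positive time, and so $\Theta(\nu')<\Theta(\nu)$ for $\nu'>\nu$. This proves
existence and uniqueness of $\Lambda_*$. Formula \eqref{Lambda} follows from
the definition of $D$.

It suffices to prove (i) and (ii) along subsequences on which
$\mu^2\to\nu\in[0,\infty]$. The case $\nu=\infty$ is Lemma~\ref{l:fail}. For
$\nu<\infty$, choose $n$ and $R$ as in Lemma~\ref{l:Z}, and recall that
$\br_\ep\to\br$ uniformly.

In case (i) we have $\nu<1/\Lambda_*$, so $\Theta(\nu)>\delta$. By
Lemma~\ref{l:Z}, $\tau'=\tau=T$ with high probability. By
Lemma~\ref{l:compare}, $\zeta>T$ with high probability and
$\min\rho\to\Theta(\nu)$ in probability. Thus $\Prob(\mathcal E)\to1$.
Moreover, $\rho-\br=z+o_\Prob(\mu)$ uniformly, and $|z|\le R\mu$. This gives
tightness. For $d>1$ we may replace $z$ by $z^\circ$, and Lemma~\ref{l:gauss}
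identifies the limit.

In case (ii) we have $\nu>1/\Lambda_*$, so $\Theta(\nu)<\delta$. If
$\tau'<\tau$, then $\br_\ep+z$ takes the value $\delta/2$ at time $\tau'$.
Lemmas~\ref{l:Z} and~\ref{l:compare} therefore give
\[
\min_{\T^d\times[0,\tau']}\rho\le\max\{\Theta(\nu),\delta/2\}+o_\Prob(1).
\]
Hence $\Prob(\mathcal E)\to0$.

Finally, under $N\ep^\theta=1$, the ratio $N\ep^d/L=\ep^{d-\theta}/L$ tends to
infinity if $\theta>d$ and to zero if $\theta\le d$.\qed

\appendix

\section{Oscillatory sums and spherical averages}

For $\chi\in C_c^\infty(\R^d\setminus\{0\})$, Poisson summation gives
\begin{equation}\label{poisson}
\ep^d\sum_k\chi(\ep k)e^{ik\cdot x-iu|k|}=\sum_{y\in x+2\pi\Z^d}I(y,u),\qquad
I(y,u):=\int\chi(\xi)e^{i(\xi\cdot y-u|\xi|)/\ep}\dd\xi .
\end{equation}
Call $\{|u|/2\le|y|\le2|u|\}$ the \emph{shell}. Outside it, the gradient of
$\xi\cdot y-u|\xi|$ has size at least $(|y|+|u|)/3$. Integration by parts then
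gives
\begin{equation}\label{nonstat}
|I(y,u)|\lesssim_{\chi,j}\big(\ep/(|y|+|u|)\big)^j\quad\text{for every }j .
\end{equation}
Inside the shell we use polar coordinates and stationary phase
\cite[Theorem 7.7.5]{Hor}. For $d>1$, $\Lambda\ge1$ and a unit vector
$\hat y$,
\begin{equation}\label{stat}
\int_{\Sp}H(\omega)e^{i\Lambda\omega\cdot\hat y}\dd\omega
=\Lambda^{-\frac{d-1}2}\sum_\pm c_\pm e^{\pm i\Lambda}H(\pm\hat y)
+O\big(\Lambda^{-\frac{d+1}2}\|H\|_{C^{j_0}}\big),
\end{equation}
where $c_\pm$ and $j_0$ depend only on $d$.

\begin{lemma}\label{l:sums}
\begin{enumerate}
\item[(i)] Let $d>1$, let $H$ range over a bounded subset of $C^b(\Sp)$, and
put
\[
\Sigma(x,u):=\ep^d\sum_{k\ne0}\lambda_kH(k/|k|)e^{ik\cdot x-iu|k|}.
\]
Then $\Sigma(0,0)\to\pi^{d/2}\int H\dd\omega$ uniformly in $H$. For each
$\eta>0$ there is $R'$ such that, for small $\ep$, $|\Sigma(x,u)|\le\eta$
whenever $|u|\le cT$ and $\operatorname{dist}(x,2\pi\Z^d)+|u|\ge R'\ep$.
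\item[(ii)] For $d\ge1$ and $\chi\in C_c^\infty(\R^d\setminus\{0\})$, we have
$\ep^d\sum_k\chi(\ep k)e^{-iu|k|}\to0$ locally uniformly in $u\in(0,\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eig}, the first assertion is convergence of Riemann sums. For the
second, use \eqref{eig} and the Arzel\`a--Ascoli theorem. They allow us to
replace $\lambda_kH(k/|k|)$ by $\chi(\ep k)$, with $\chi$ from a fixed finite
family, at the cost of an error $\eta/2$. In \eqref{poisson}, the points
outside the shell contribute $O(R'^{-d-1}+\ep^{d+1})$ by \eqref{nonstat}. The
shell contains boundedly many points, and each contributes $O(R'^{-1/2})$ by
\eqref{stat}. This proves (i). In (ii), the shell contains no point of
$2\pi\Z^d$, so \eqref{nonstat} suffices.
\end{proof}

\begin{lemma}\label{l:shell}
Let $d>1$, and let $p(\varrho)=\varrho^{j'}\ip\varrho^{-j}$ for integers
$0\le j'\le j-\ell$. There is $b_1>0$ with the following property. For
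$c\sqrt\ep\le|u|\le cT$ and $\|H\|_{C^b(\Sp)}\lesssim1$,
\[
\ep^d\Big|\sum_{k\ne0}p(\ep|k|)H(k/|k|)e^{ik\cdot x-iu|k|}\Big|^2
\lesssim\Gamma(x)+\mathcal R(x),\qquad\|\mathcal R\|_{L^1}\lesssim\ep^{b_1}.
\]
Here $\Gamma$ does not depend on $H$. It is the periodisation of a
non-negative radial function supported in the shell, with integral $O(1)$ and
supremum $O(\ep^{1/2-d})$.
\end{lemma}

\begin{proof}
Let $M=\ep^{-b_2}$ for a small $b_2\in(0,1/8]$. Let $p_M$ be the product of
$p$ and a smooth cut-off that is supported in $[1/M,M]$ and equals one on
$[2/M,M/2]$. Let $H_M$ be a mollification of $H$ at scale $1/M$, so that
$\|H-H_M\|_{L^\infty}\lesssim M^{-b}$ and $\|H_M\|_{C^i}\lesssim_iM^i$. By
Parseval's identity, replacing $(p,H)$ by $(p_M,H_M)$ contributes $O(M^{-2b})$
to $\|\mathcal R\|_{L^1}$.

Apply \eqref{poisson} with $\chi(\xi)=p_M(|\xi|)H_M(\xi/|\xi|)$. Outside the
shell, each integration by parts gains a factor
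$M^2\ep/(|y|+|u|)\lesssim\ep^{1/4}\ip y^{-1}$. These points therefore
contribute less than any power of $\ep$. Inside the shell, \eqref{stat} gives
\[
\ep^{-d}|I(y,u)|^2\lesssim\ep^{-1}|y|^{1-d}\sum_\pm
\Big|P\Big(\frac{\pm|y|-u}\ep\Big)\Big|^2+M^C\ep\,|y|^{-d-1},
\]
where $C=C(d)$ and
$P(r):=\int_0^\infty p_M(\varrho)\varrho^{(d-1)/2}e^{ir\varrho}\dd\varrho$.

The last term has integral $O(M^C\sqrt\ep)$ over the shell. This is a positive
power of $\ep$ if $b_2$ is small. The first term, restricted to the shell,
defines $\Gamma$. As $\ell>d$, the function $P$ is bounded in $L^\infty(\R)$,
and in $L^2(\R)$ by Plancherel's theorem. So this term has integral $O(1)$.
Its supremum is $O(\ep^{-(d+1)/2})$, which is $O(\ep^{1/2-d})$ for $d\ge2$.
Only boundedly many translates of the shell overlap, so periodisation
preserves these bounds.
\end{proof}

\begin{lemma}\label{l:spheres}
Let $d>1$ and $q=2d/(2d-1)$. Let $\omega$ and $\omega'$ be independent and
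uniform on $\Sp$. For $r,r'>0$, the vector $Y=r\omega+r'\omega'$ has a density
$f$ with $\|f\|_{L^q(\R^d)}\lesssim(rr')^{-1/4}$.
\end{lemma}

\begin{proof}
The variable $u=\omega\cdot\omega'$ has density $C(1-u^2)^{(d-3)/2}$, and
\[
|Y|^2=r^2+r'^2+2rr'u\ge rr'(1-u^2).
\]
The law of $Y$ is radial, so a change of variables gives
\[
f(Y)=C'(1-u^2)^{(d-3)/2}\,|Y|^{2-d}/(rr')
\lesssim(rr')^{-d/2}(1-u^2)^{-1/2}.
\]
Since $q<2$, it follows that
$\int f^q=\E f(Y)^{q-1}\lesssim(rr')^{-d(q-1)/2}$. Finally,
$d(q-1)/(2q)=1/4$.
\end{proof}

\section{Sobolev, Gaussian and martingale inequalities}

For $1\le j\le n$ and smooth $h$, the Gagliardo--Nirenberg and Moser
inequalities \cite[Chapter 13, \S3]{Taylor} state that
\begin{equation}\label{GN}
\|\nabla^jf\|_{L^{2n/j}}\lesssim\|f\|_{L^\infty}^{1-j/n}
\|\nabla^nf\|_{L^2}^{j/n},\qquad
\|\nabla^nh(f)\|_{L^2}\le C(\|f\|_{L^\infty})\|\nabla^nf\|_{L^2}.
\end{equation}
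They are proved by integration by parts and hold on $\T^d$. Both are unchanged
when $\nabla$ is replaced by $\ep\nabla$.

We use three facts about continuous centred Gaussian fields
\cite[Chapters 1--2]{AT}. By Dudley's bound, a field on the unit cube whose
increments have standard deviation at most $C|x-x'|$ has expected supremum
$O(C)$. By the Borell--TIS inequality, the supremum exceeds its mean by $y$
with probability at most $e^{-y^2/(2V)}$, where $V$ is the maximal variance.
By Slepian's lemma, increasing the covariances while keeping the variances
fixed makes the maximum stochastically smaller.

Let $M$ be a continuous real local martingale with $M_0=0$. For $p\ge2$ and
$y,V>0$,
\begin{gather}
\big\|\sup|M|\big\|_{L^p(\Omega)}\le
C\sqrt p\,\big\|\ip M_\infty^{1/2}\big\|_{L^p(\Omega)},\label{BDG}\\
\Prob\big(\sup M\ge y,\ \ip M_\infty\le V\big)\le e^{-y^2/(2V)},\label{exp}
\end{gather}
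with a universal constant $C$; see \cite{CK} and \cite[Chapter IV]{RY}. The
last lemma is a martingale version of the familiar tail bound for sub-Gaussian
quadratic forms \cite{HKZ}.

\begin{lemma}\label{l:mart}
Let $M=\int_0^\cdot\Phi\,\dd W$ take values in a Hilbert space. Suppose that
$\int\|\Phi\|^2_{\HS}\le V_1$ and $\int\|\Phi\|^2_{\mathrm{op}}\le V_2$ almost
surely, for positive constants $V_1$ and $V_2$. Then
\[
\Prob\big(\sup\|M\|^2>2V_1\big)\le e^{-V_1/(16V_2)}.
\]
\end{lemma}

\begin{proof}
Stop $M$ when $\|M\|^2$ reaches $2V_1$. The martingale
$\|M\|^2-\int_0^\cdot\|\Phi\|^2_{\HS}$ then has bracket
$4\int\|\Phi^*M\|^2\le8V_1V_2$. On the event in question it reaches $V_1$.
Apply \eqref{exp}.
\end{proof}

\end{document}
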